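\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\CJ}{{\mathcal{J}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\ad}{{\rm ad}}

\begin{document}

\title{Rigidity of quantizable Riemannian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Majid showed that every metric on an $n$-manifold defines a central extension of its exterior algebra by an extra 1-form, of the kind left behind in the classical limit of a quantum differential calculus. We ask which metrics really are left behind by a noncommutative space. We prove that, whatever the finite number of extra 1-forms, near a point where the Poisson tensor has rank $2p$ such a metric is determined to all orders by finitely many functions of $n-2p$ variables. This is sharp, and it applies equally to metrics given by bimodule inner products. Hence neither a generic metric nor, for $n\ge4$, a generic Einstein metric is the limit of an associative exterior algebra with nonzero Poisson bracket.

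For one extra 1-form and a symplectic bracket, the metrics that do occur are locally exactly the Hessians of Casimirs of quadratic Poisson structures. If only 1-forms are to be quantized, they are exactly the second fundamental forms of affine hypersurfaces. For compact quantum groups with torus symmetry, one extra 1-form can carry a metric only in type $A$.
\end{abstract}
\maketitle

\section{Introduction}

We determine how much of Riemannian geometry can appear as the classical limit of a noncommutative differential graded algebra (DGA) when extra cotangent dimensions are allowed.

A quantized algebra of functions often has no suitable associative calculus of the classical dimension \cite{BM1,BM2,Haw1}. The usual associative remedy for this `quantum anomaly' is to enlarge the cotangent bundle, as happens for quantum groups \cite{Wor}, $\kappa$-Minkowski space \cite{Sit} and fuzzy $\R^3$ \cite{BaM}. Majid \cite{Ma} isolated the classical trace of such an enlargement. For any metric $g$ on a manifold $M$ he constructed a central extension $\tilde\Omega(M)$ of $\Omega(M)$ by a closed 1-form $\theta'$, with
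\[ [a,\omega]=\lambda\, g(\extd a,\omega)\theta',\quad\forall a\in C^\infty(M),\ \omega\in\Omega^1(M),\]
and showed that the extension data consist of the Hodge Laplacian and the Levi-Civita connection. This suggests that Riemannian structures in general could be remnants of quantum spacetime. However, the functions in $\tilde\Omega(M)$ still commute, and the passage to noncommuting coordinates in \cite{Ma,Ma:bh} uses a conformal Killing field. The question is whether some such restriction is unavoidable, or whether enough extra dimensions will accommodate any metric.

Our main result, Theorem~\ref{main}, is that a restriction is unavoidable. Fix any number $m$ of extra dimensions, and let $Z_k$ be the variety swept out by the $k$-jets, in normal coordinates, of the metrics obtained as classical limits at points where the Poisson tensor $\pi$ has rank $2p$. Then
\[ \dim Z_k=O(k^{\,n-2p}),\qquad n=\dim M.\qquad\qquad (*)\]
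Thus each pair of noncommuting coordinates removes two variables from the free functions in the metric, and extra dimensions affect only the implied constant. No symmetry, compactness or signature is assumed, and the metric may come either from a central extension or from a bimodule inner product. Some consequences are:

1) On any manifold of dimension $n\ge2$, a generic metric forces $\pi=0$ for all $m$ at once. In particular every formal deformation of its DGA $\tilde\Omega(M)$ has zero Poisson tensor (Corollary~\ref{generic}).

2) For $n\ge 4$ the jets of Einstein metrics grow like $k^{n-1}$. So for each $m$ a generic solution of the vacuum equations also forces $\pi=0$ (Corollary~\ref{einstein}).

3) If $4m<(n-1)(n-2)$, a generic metric is excluded already by the bimodule of 1-forms. For a single $\theta'$ this starts at $n=4$.

The exponent in (*) is attained by metrics with $2p$ commuting Killing fields (Example~\ref{sharp}).

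Section~2 reduces the problem to Poisson brackets on DGAs and splits off the symplectic directions. What remains is a Maurer--Cartan equation whose coefficients depend only on the transverse variables. In Section~3 we show that its solution is unique up to diffeomorphism and finitely many constants, which gives (*). Section~4 describes what can be quantized. For symplectic $\pi$ and $m=1$ we give a complete local answer, with existence to all orders in $\lambda$ (Theorem~\ref{quadratic}), and at the level of 1-forms a complete global answer for all $m$ (Theorem~\ref{hyper}). We end with compact quantum groups.

The closest earlier work concerns $m=0$. Poisson brackets on $\Omega(M)$ were analysed by Chu and Ho \cite{CH}, Hawkins \cite{Haw1,Haw2} and Beggs and Majid \cite{BM1}, and it is known from \cite{CH,Haw2} that a symplectic $\pi$ must then be quadratic in flat coordinates. Hawkins proved, for compact Riemannian manifolds and under a condition on the volume form, that $\pi$ is built from commuting local Killing fields. Constraints on the metric for particular calculi appear in \cite{BM3,MT}. The quadratic relation in Section~4.1 is the semiclassical form of the one obeyed by the momenta in the frame formalism of Madore and Mourad \cite{MM}, and immersions describe metrics in matrix models \cite{Ste} much as in Section~4.2. Jet counting was used in \cite{AA} to show that most metrics are not Hessian. Our contribution is the rigidity for arbitrary $m$ and arbitrary $\pi$, and the identification of the metrics which survive.

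We do not treat nonassociative calculi, nor coordinates whose commutators begin only at order $\lambda^2$. If $\extd\theta'$ is adjoined as an independent generator, as in the last part of \cite{Ma}, then only our results on 1-forms apply.

\subsection{Preliminaries} Throughout, $M$ is a connected smooth manifold of dimension $n\ge2$ and $\lambda$ is a formal parameter. A metric $g$ may have any signature and is viewed as an inner product on 1-forms.

\begin{definition} A {\em quantization with $m$ extra dimensions} consists of a vector bundle $E$ of rank $N=n+m$ and a DGA structure over $\R[[\lambda]]$ on $\Omega=\Gamma(\Lambda E)[[\lambda]]$. We require that modulo $\lambda$ the product is the wedge product, and that the differential reduces to a map $\extd$ for which the induced bundle map $T^*M\to E$ is injective. A {\em first order quantization} is the same in degrees 0 and 1 only, so an algebra $A=\Omega^0$, a bimodule $\Omega^1$ and a derivation.
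\end{definition}

The graded commutator, divided by $\lambda$ and reduced modulo $\lambda$, is a graded Poisson bracket $\{\ ,\ \}$ of degree 0 on $\Gamma(\Lambda E)$, and $\extd$ is a graded derivation of it. We call such a structure a {\em Poisson DGA}. Braces always denote this bracket, and $\ad_\omega=\{\omega,\ \}$. On functions it defines the Poisson tensor $\pi$ and the Hamiltonian vector fields $X_a=\{a,\ \}$. We have
\begin{equation}\label{cocycle}\extd\{a,b\}=\{a,\extd b\}-\{b,\extd a\},\quad\forall a,b\in C^\infty(M).\end{equation}

\begin{definition} A quantization {\em carries} the metric $g$ if one of the following holds.

(E) There is a section $\nu$ of $E^*$ whose interior product $\iota$ obeys $\iota\extd+\extd\iota=0$, and $g(\extd a,\extd b)=\iota\{a,\extd b\}$. In the first order case the condition on $\iota$ is just $\iota\extd a=0$.

(I) There is a bimodule map $(\ ,\ ):\Omega^1\tens_A\Omega^1\to A$ with $g(\extd a,\extd b)=(\extd a,\extd b)$ modulo $\lambda$.
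\end{definition}

Case (E) is that of central extensions. It includes $E=T^*M\oplus\R\theta'_1\oplus\cdots\oplus\R\theta'_m$ with $\extd\theta'_i\in\Omega^2(M)$, where $g$ is the coefficient of $\theta_1'$ in the commutator. Case (I) is the usual notion of a quantum metric. In that case the limiting bilinear form on $E$ obeys
\begin{equation}\label{inv}\{a,(\omega,\eta)\}=(\{a,\omega\},\eta)+(\omega,\{a,\eta\}),\end{equation}
since the same identity holds for commutators.

\section{Quantizations with extra dimensions}

\subsection{Deformations of the central extension}

With $\lambda$ formal, $\tilde\Omega(M)$ is itself a quantization with $m=1$ and $\pi=0$, and it carries $g$. One can instead set its parameter to 1 and deform the resulting DGA, which is not graded-commutative. We first check that our definition covers this too. We use only that $\tilde\Omega(M)=\Omega(M)\oplus\Omega(M)\theta'$, with $\theta'$ closed, graded-central and of square zero, with quotient $\Omega(M)$, and with $[a,\omega]=g(\extd a,\omega)\theta'$.

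\begin{proposition}\label{rescale} Let $\Omega$ be a DGA structure on $\tilde\Omega(M)[[\lambda]]$ which reduces modulo $\lambda$ to $\tilde\Omega(M)$ with parameter 1. Adjoining $t=\theta'/\lambda$ gives a quantization with $m=1$ and the same algebra $A=\Omega^0$, carrying $g$ in the sense (E).
\end{proposition}
\proof Let $J$ be the kernel of the map $\Omega\to\Omega(M)$ which sets $\lambda=\theta'=0$. It is a differential ideal containing all graded commutators. Inside $\Omega[\lambda^{-1}]$ put
\[ L^0=A,\qquad L^r=\lambda^{-1}J^r=\Omega^r+\Omega^{r-1}t\quad(r\ge1).\]
Then $L$ is an $\Omega$-bimodule closed under $\extd$. We show in three steps that $t$ is graded-central modulo $\lambda L$.

(1) The element $S(a)=[a,t]$ lies in $\Omega^1$. For $\xi\in\Omega^1$ we have $[b,\xi]\in g(\extd b,\xi)\theta'+\lambda\Omega^1$. Divide the identity $[a,[b,\xi]]-[b,[a,\xi]]=[[a,b],\xi]$ by $\lambda$ and reduce modulo $J$. This gives
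\[ g(\extd b,\xi)S(a)=g(\extd a,\xi)S(b)\quad{\rm in}\ \Omega^1(M).\]
As $n\ge 2$, at any point we can choose $\xi,b$ with $g(\extd a,\xi)=0\ne g(\extd b,\xi)$. Hence $[a,t]\in J^1=\lambda L^1$, and so $[A,L^1]\subseteq\lambda L^1$.

(2) Applying $\extd$ gives $(\extd b)t+t\,\extd b+[b,\extd t]\in\lambda L^2$. Here $\extd t\in\Omega^2$, so the last term lies in $J^2=\lambda L^2$. Thus $(\extd b)t+t\,\extd b\in\lambda L^2$.

(3) Let $L'=L^2+At^2$. By (1), $L^1L^1\subseteq L'$ and $[A,L^2]\subseteq\lambda L'$. Take the commutator of $a$ with the relation in (2) and divide by $\lambda$ to get
\[ (ut+tu)+((\extd b)w+w\,\extd b)\in\lambda L',\qquad u=\lambda^{-1}[a,\extd b],\quad w=\lambda^{-1}[a,t].\]
Modulo $\lambda L'$ the anticommutator on $L^1$ is $A$-bilinear. It vanishes when one argument is in $\Omega^1=A\,\extd A+\lambda L^1$, by (2). Since $u\in g(\extd a,\extd b)t+\Omega^1$, we obtain $g(\extd a,\extd b)t^2\in\lambda L'$. The functions $g(\extd a,\extd b)$ generate the unit ideal, so $t^2\in\lambda L^2+\lambda At^2$ and therefore $t^2\in\lambda L^2$.

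It follows that $L$ is a DGA. The image of $\Omega$ in $L/\lambda L$ is $\Omega(M)$, and $L^r/\Omega^r\cong J^r/\lambda\Omega^r=\Omega^{r-1}(M)\theta'$. So $L/\lambda L=\Omega(M)\tens\Lambda[t]$ with $\extd t\in\Omega^2(M)$. Finally $\{a,\extd b\}$ is the class of $u$, so (E) holds with $\iota=\partial/\partial t$. \endproof

\subsection{Existence to all orders}

For closed extra forms, nothing is lost locally in passing to the bracket.

\begin{proposition}\label{kont} Let $U\subseteq\R^n$ be open. Every Poisson DGA bracket on $\Omega(U)\tens\Lambda[\theta'_1,\dots,\theta'_m]$, where $\extd\theta'_i=0$, comes from a quantization.
\end{proposition}
\proof This is the algebra of functions of the graded coordinates $x^i,\extd x^i,\theta'_j$. Kontsevich's formula \cite{Kon}, which holds for graded coordinates by \cite[Appendix]{CF}, turns a Poisson bivector of degree 0 into an associative product of degree 0 with that semiclassical limit. Each term of the formula is made from the bivector and the two arguments by taking partial derivatives and contracting indices. Hence any linear vector field which preserves the bivector is a graded derivation of the product. This applies to $\extd=\sum\extd x^i\,\partial/\partial x^i$. \endproof

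\subsection{Splitting off the symplectic directions}

Let $\pi$ have rank $2p>0$ at a point $o$, and put $s=n-2p$. By Weinstein's splitting theorem \cite{Wei} there are coordinates $x=(y^1,\dots,y^{2p},c^1,\dots,c^s)$ centred at $o$ such that $\{y^a,y^b\}$ is a constant invertible matrix, $\{y^a,c^j\}=0$, and $\{c^i,c^j\}$ depends only on $c$. The rank need not be constant near $o$.

\begin{proposition}\label{split} For a Poisson DGA as above there is, near $o$, a frame $e_1,\dots,e_N$ of $E$ with $\{y^a,e_\mu\}=0$ and with $e_i=\extd x^i$ at $o$ for $i\le n$. Let $B$ consist of the forms whose coefficients in this frame depend only on $c$. Then $B$ is closed under the bracket and
\begin{equation}\label{MC} \extd=\extd'+\ad_\theta,\qquad \extd'\theta+\tfrac12\{\theta,\theta\}=W,\end{equation}
where $\theta=\sum F^\mu e_\mu$ has degree 1, $W\in B^2$, and $\extd'$ is a derivation of the product and bracket with $\extd'y^a=0$ and $\extd'B\subseteq B$. Moreover
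\begin{equation}\label{curved}\extd'^2=-\ad_W,\qquad\extd'W=0.\end{equation}
\end{proposition}
\proof The operators $\{y^a,\ \}$ commute, by the Jacobi identity. Constant linear combinations of them cover the vector fields $\partial/\partial y^a$, so they define a flat connection on $E$ in the $y$ directions. We choose the frame on $y=0$ and extend it by parallel transport. Then $B$ is the centralizer of the $y^a$, and so is closed under the bracket.

By (\ref{cocycle}) we have $\{y^a,\extd y^b\}=\{y^b,\extd y^a\}$. This is the integrability condition for the equations $\extd y^a=\{\theta,y^a\}$, which therefore have a solution by the Poincar\'e lemma in $y$. The derivation $\extd'=\extd-\ad_\theta$ kills the $y^a$, so it preserves their centralizer. Define $W$ by (\ref{MC}). Then $0=\extd^2=\extd'^2+\ad_W$, and applying this to $y^a$ shows that $W\in B$. Lastly,
\[\extd'W=-\{W,\theta\}+\{\extd'\theta,\theta\}=-\tfrac12\{\{\theta,\theta\},\theta\}=0.\]
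\endproof

By the {\em transverse data} we mean the coefficients of
\[\{c^i,c^j\},\quad\{c^j,e_\mu\},\quad\extd'c^j,\quad\{e_\mu,e_\rho\},\quad\extd'e_\mu,\quad W,\]
together in case (I) with the functions $(e_\mu,e_\rho)$, which are independent of $y$ by (\ref{inv}). These are functions of $c$ alone, and their number is bounded in terms of $n$ and $m$. For a first order quantization the same argument gives $\extd=\extd'+\ad_\theta$ on functions, but there are no data of degree 2 and no equation for $\theta$.

\section{Rigidity}

\subsection{Radial gauge}

We now pass to Taylor series at $o$. Write $\theta_k=\sum F^\mu_ke_\mu$ for the part of $\theta$ which is homogeneous of order $k$ in $x$, and let
\[ D=\sum_{i=1}^n e_i\,{\partial\over\partial x^i}\]
act on coefficients. By our choice of frame at $o$, $D$ is the part of $\extd$ which lowers the order. We say that $\theta_k$ is {\em radial} if $\sum_{i\le n}x^iF^i_k=0$.

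\begin{lemma}\label{gauge} For any $K$ we can make $\theta_2,\dots,\theta_K$ radial, keeping (\ref{MC}), $\theta_0$, $\theta_1$ and the transverse data, at the cost of changing $g$ by a formal diffeomorphism. This holds also in the first order case.
\end{lemma}
\proof Let $H$ be a homogeneous polynomial in $x$ of order $k+1\ge3$. Then $\ad_H$ raises the order by at least $k-1\ge1$, so $\Phi=\exp(\ad_H)$ is an automorphism of the product and bracket. In case (I) it preserves $(\ ,\ )$ by (\ref{inv}). Replace $\extd$ and $\iota$ by $\Phi\extd\Phi^{-1}$ and $\Phi\iota\Phi^{-1}$. This transforms $g$ by the formal diffeomorphism which $\Phi$ induces on functions.

Since $[\ad_H,\extd]=-\ad_{\extd H}$, the new differential is $\extd'+\ad_{\theta(1)}$, where
\[\theta(\tau)=\theta-\sum_{j\ge0}{\tau^{j+1}\over(j+1)!}\,\ad_H^j(\extd H).\]
This path obeys $\dot\theta=-\extd_\tau H$ with $\extd_\tau=\extd'+\ad_{\theta(\tau)}=e^{\tau\ad_H}\extd\, e^{-\tau\ad_H}$. Hence
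\[{\extd\over\extd\tau}\left(\extd'\theta(\tau)+\tfrac12\{\theta(\tau),\theta(\tau)\}\right)=\extd_\tau\dot\theta=-\extd_\tau^2H=0,\]
so $W$ is unchanged. The terms of $\theta$ of order less than $k$ are also unchanged, while $\theta_k$ becomes $\theta_k-DH$. This is radial for $H=\sum_{i\le n}x^iF^i_k/(k+1)$. We do this for $k=2,\dots,K$ in turn. \endproof

\begin{lemma}\label{recursion} Suppose that (\ref{MC}) holds and that $\theta_2,\dots,\theta_K$ are radial. Then their coefficients are universal polynomials in $\theta_0,\theta_1$ and the $(K-1)$-jets of the transverse data.
\end{lemma}
\proof For $k\ge2$ write $\theta=\alpha+\beta$, where $\alpha=\theta_0+\cdots+\theta_{k-1}$. Then (\ref{MC}) reads
\[ (\extd'+\ad_\alpha)\beta+\tfrac12\{\beta,\beta\}=W-\extd'\alpha-\tfrac12\{\alpha,\alpha\}.\]
The term $\{\beta,\beta\}$ has order at least $2k-2\ge k$. Also $(\extd'+\ad_\alpha)x^i=e_i$ at $o$, because $\beta$ vanishes to second order. So the part of order $k-1$ on the left is $D\theta_k$. The part of order $k-1$ on the right is a polynomial in $\alpha$ and the $(k-1)$-jets of the transverse data.

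It remains to see that the fixed linear map $D$ is injective on radial elements. Suppose that $D\theta_k=0$. For $\mu>n$ the coefficient of $e_ie_\mu$ is $\partial_iF^\mu_k$, so $F_k^\mu=0$. The other coefficients say that $\sum_{i\le n}F^i_k\extd x^i$ is a closed 1-form in the usual sense. It is then the differential of $\sum x^iF^i_k/(k+1)$, which is zero. The lemma follows by induction on $k$. \endproof

\subsection{The space of quantizable jets}

Fix a signature, and let $\CJ_k$ be the affine space of $k$-jets of metrics in normal coordinates based on an orthonormal frame. The normal coordinate condition removes $n$ of the $n(n+1)/2$ free functions, so
\begin{equation}\label{alljets}\dim\CJ_k={n(n-1)\over2}\,{k^n\over n!}+O(k^{n-1}).\end{equation}

\begin{theorem}\label{main} Fix $n$, $m$ and $p\ge1$. Consider all metrics carried by quantizations with $m$ extra dimensions, and let $Z_k\subseteq\CJ_k$ be the Zariski closure of their jets, in all orthonormal frames, at points where $\pi$ has rank $2p$. There is a constant $C=C(n,m)$ such that
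\[\dim Z_k\le C\,k^{\,n-2p},\quad\forall k\ge1.\]
The set $Z^1_k$ defined in the same way by first order quantizations obeys
\[\dim Z_k^1\le(n+2m-1)\,{k^n\over n!}+O(k^{n-1}).\]
\end{theorem}
\proof Apply Lemma~\ref{gauge} with $K=k+2$. The components of $g$ are $\iota\{x^i,\extd x^j\}$ or $(\extd x^i,\extd x^j)$, where $\extd x^j=\extd'x^j+\{\theta,x^j\}$. So the $k$-jet of $g$ is a polynomial in the $(k+2)$-jet of $\theta$, the $(k+1)$-jets of the transverse data and, in case (E), the $k$-jets of the functions $\nu_\mu=\iota e_\mu$.

By Lemma~\ref{recursion}, the jet of $\theta$ is itself a polynomial in $\theta_0,\theta_1$ and the jets of the transverse data. In case (E) we also have
\begin{equation}\label{nu}\extd\nu_\mu=-\iota(\extd e_\mu).\end{equation}
The right hand side is linear in $\nu$ and contains no derivatives of it. Since $D$ is injective on homogeneous functions of positive order, (\ref{nu}) determines the Taylor coefficients of $\nu$ recursively and polynomially from $\nu(o)$ and the previous data.

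The $k$-jet of $g$ in our coordinates is thus a universal polynomial in at most $C'\binom{k+1+s}{s}$ parameters, where $s=n-2p$ and $C'$ depends only on $n,m$. Its $k$-jet in normal coordinates is a rational function of this jet and of a frame at $o$, which adds $n^2$ parameters. So $Z_k$ lies in the closure of the images of two rational maps, one for (E) and one for (I), from spaces of dimension $O(k^s)$.

In the first order case we count the radial jet of $\theta$ as free. The radial condition has rank equal to the number of monomials $H$, so this gives $(N-1)k^n/n!+O(k^{n-1})$ parameters. The equations $\iota\extd x^i=0$ determine $\nu_1,\dots,\nu_n$ from the other $m$ components, which give $mk^n/n!+O(k^{n-1})$ more. The transverse data contribute $O(k^{n-2})$. \endproof

\begin{example}\label{sharp} Let $U_1,V_1,\dots,U_p,V_p$ be independent commuting Killing fields. Their Lie derivatives are derivations of the DGA $\tilde\Omega(M)$ with $\lambda$ formal. We may therefore make the usual Moyal twist, composing its product with
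\[\exp\Big({\lambda\over2}\sum_i(\CL_{U_i}\tens\CL_{V_i}-\CL_{V_i}\tens\CL_{U_i})\Big).\]
The result is a quantization with $m=1$ which carries $g$ and has $\pi=\sum U_i\wedge V_i$. This applies to the Kerr metric with $p=1$. It also applies to the line element $f(c)^2\sum(\extd y^a)^2+\sum(\extd c^j)^2$ for any positive function $f$ of $n-2p$ variables. Here the slice $y=0$ is flat and totally geodesic, and the curvature along it gives $\partial_i\partial_jf/f$. So different $k$-jets of $f$ with $f(0)=1$, $\extd f(0)=0$ give different points of $\CJ_k$, and the exponent $n-2p$ cannot be lowered.
\end{example}

\subsection{Generic metrics and Einstein metrics}

\begin{corollary}\label{generic} In the space of metrics of given signature on $M$, with the Whitney topology, there is a residual set of $g$ with the following properties.

(1) Every quantization which carries $g$, with any finite number of extra dimensions, has $\pi=0$. In particular, so does every formal deformation of $\tilde\Omega(M)$.

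(2) Every first order quantization which carries $g$ and has $4m<(n-1)(n-2)$ has $\pi=0$.
\end{corollary}
\proof Fix $m$ and $p\ge1$. By Theorem~\ref{main} and (\ref{alljets}), $Z_k$ has codimension greater than $n$ when $k$ is large. So does $Z^1_k$ if $n+2m-1<n(n-1)/2$, which is the inequality in (2). These sets are invariant under change of orthonormal frame. They therefore define subsets of the same codimension in the bundle of $k$-jets of metrics on $M$, each a finite union of submanifolds. By Thom's transversality theorem, the $k$-jets of a residual set of metrics miss them. We intersect over all $m$ and $p$, and use Proposition~\ref{rescale} for the last claim of (1). \endproof

For a constant $\kappa$, let $\CE_k\subseteq\CJ_k$ consist of the jets which obey ${\rm Ricci}=\kappa g$ to order $k-2$. We use the formal integrability of Einstein's equation \cite{Gas}, which does not depend on the signature: every point of $\CE_k$ is the jet of an analytic solution. In particular $\CE_k\to\CE_{k-1}$ is onto. It is an affine bundle modelled on the kernel of the linearized Ricci operator, so $\CE_k$ is irreducible.

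\begin{corollary}\label{einstein} Let $n\ge4$. For each $m$ and $\kappa$ there are an integer $k$ and a nonempty Zariski open subset of $\CE_k$ with the following property. If an analytic Einstein metric on $M$ has its jet in this subset at one point, then every quantization with $m$ extra dimensions which carries it has $\pi=0$ on all of $M$.
\end{corollary}
\proof Let $\sigma_j=\binom{j+n-1}{n-1}$. The terms of order $j$ of a metric in normal coordinates form a space of dimension ${n(n+1)\over2}\sigma_j-n\sigma_{j+1}$. Their linearized Ricci tensors obey the contracted Bianchi identity, and so lie in a space of dimension ${n(n+1)\over 2}\sigma_{j-2}-n\sigma_{j-3}$. The fibre of $\CE_j\to\CE_{j-1}$ thus has dimension at least
\[{n(n+1)\over2}(\sigma_j-\sigma_{j-2})-n(\sigma_{j+1}-\sigma_{j-3})=n(n-3){j^{n-2}\over(n-2)!}+O(j^{n-3}).\]
So $\dim\CE_k$ grows at least like $k^{n-1}$. The union $Z$ of the $Z_k$ over $p\ge1$ has dimension $O(k^{n-2})$, hence $\CE_k\setminus Z$ is nonempty for large $k$. If an analytic metric has a jet outside $Z$ at one point, then it does so on a dense subset of $M$. There $\pi=0$, and hence $\pi=0$ everywhere. \endproof

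\section{Structures which can be quantized}

From now on metrics are carried in the sense (E).

\subsection{Symplectic manifolds and quadratic Poisson structures}

We call a bivector field on a vector space {\em quadratic} if its coefficients are polynomials of degree at most 2.

\begin{theorem}\label{quadratic} Let $\pi$ be symplectic. Near any point the following are equivalent.

(1) The metric $g$ is carried by a quantization with one extra dimension and Poisson tensor $\pi$.

(2) There are a quadratic Poisson structure $P$ on $\R^{n+1}$, a Poisson embedding $F$ onto an open subset of one of its symplectic leaves, and a local Casimir $C$ of $P$, such that
\[ g(\extd a,\extd b)={\rm Hess}(C)(X_aF,X_bF).\]

Moreover, (2) with a regular leaf in $\R^{n+m}$ implies (1) with $m$ extra dimensions.
\end{theorem}
\proof Let $V$ be a vector space with basis $e_\mu$. A quadratic bivector $P:V\to\Lambda^2V$ can be written uniquely as
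\[ P(v)=W-\extd'v-\tfrac12\{v,v\},\]
where $W\in\Lambda^2V$, $\extd'$ is a derivation of $\Lambda V$ of degree 1, and $\{\ ,\ \}$ is a graded-antisymmetric biderivation of degree 0. The derivation $\extd'+\ad_v$ sends $e_\mu$ to $-\partial_\mu P(v)$. Its value on $P(v)$ is therefore a nonzero multiple of the Schouten bracket $[P,P](v)$. This value is
\[\extd'W-(\extd'^2v+\{W,v\})-(\tfrac12\extd'\{v,v\}+\{v,\extd'v\})-\tfrac12\{v,\{v,v\}\}.\]
Separating the degrees in $v$ and polarizing, we see that $P$ is Poisson if and only if (\ref{curved}) holds, $\extd'$ is a derivation of the bracket, and the bracket obeys the Jacobi identity.

Now give $C^\infty(M)\tens\Lambda V$ the tensor product bracket and let $\extd'$ kill functions. For $\theta=\sum F^\mu e_\mu$, the second equation of (\ref{MC}) becomes
\begin{equation}\label{leaf}\tfrac12\sum\{F^\mu,F^\rho\}e_\mu e_\rho=P(F),\end{equation}
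which says that $F:M\to V$ is a Poisson map. The differential is
\begin{equation}\label{dF}\extd a=-X_aF,\qquad\extd e_\mu=-\partial_\mu P(F).\end{equation}
So $T^*M\to E$ is injective exactly when $F$ is an immersion. By Proposition~\ref{split} with $s=0$, every Poisson DGA with symplectic $\pi$ is locally of this form. Conversely, any leaf of a quadratic Poisson structure gives a Poisson DGA.

If $C$ is a Casimir, put $\nu_\mu=\partial_\mu C(F)$. Then $\iota\extd a=0$, and differentiating the identity $\sum_\rho P^{\rho\sigma}\partial_\rho C=0$ gives (\ref{nu}). So $\iota$ anticommutes with $\extd$. As $C\circ F$ is constant,
\[\iota\{a,\extd b\}=-\nu(X_aX_bF)={\rm Hess}(C)(X_aF,X_bF).\]

Assume (1). The leaf has maximal dimension, so there is a local Casimir $C$ whose differential spans the conormal line. The given $\nu$ is conormal, and by (\ref{nu}) it is determined by its value at one point. It therefore comes from a constant multiple of $C$, which proves (2).

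Assume (2), with a regular leaf of codimension $m$. Darboux coordinates for $P$ supply vector fields $\xi_1,\dots,\xi_m$ which preserve $P$ and span a complement to the leaf. Put $\theta'_i=\sum\xi_i^\mu(F)e_\mu$. By (\ref{leaf}) and (\ref{dF}), $\extd\theta'_i=-(\CL_{\xi_i}P)(F)=0$. Our Poisson DGA thus has the form required in Proposition~\ref{kont}, which provides the quantization. \endproof

\begin{example} Any polynomial $C$ of degree at most 3 on $\R^3$ is a Casimir of the quadratic structure $P^{ij}=\sum_k\epsilon^{ijk}\partial_kC$. So ${\rm Hess}(C)$ on a smooth level surface is locally quantizable wherever it is nondegenerate. Quadrics give the round sphere and the hyperbolic and Euclidean planes, and cubic surfaces give a further family. By contrast, Corollary~\ref{generic} says that a generic metric on a surface is not quantizable for any $m$.
\end{example}

\subsection{First order quantizations and affine hypersurfaces}

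It is the 2-forms which impose (\ref{leaf}). Without them any immersion will do, and the classification becomes global.

\begin{theorem}\label{hyper} Let $\pi$ be symplectic, and let $\tilde M$ be the universal cover of $M$. A metric $g$ is carried by a first order quantization of $(M,\pi)$ with $m$ extra dimensions if and only if there are an affine action of $\pi_1(M)$ on $V=\R^{n+m}$, an equivariant immersion $F:\tilde M\to V$, and an equivariant conormal field $\nu:\tilde M\to V^*$, such that
\[ g(\extd a,\extd b)=-\nu(X_aX_bF).\]
In other words, $g$ corresponds under $\pi$ to a second fundamental form of $F$.
\end{theorem}
\proof Given the quantization, $\nabla_{X_a}=\{a,\ \}$ is a flat connection on $E$. Let $V$ be its space of parallel sections over $\tilde M$. The $V$-valued 1-form $X_a\mapsto-\extd a$ is injective, and it is closed by (\ref{cocycle}). It is therefore the differential of an immersion $F$. Deck transformations act linearly on $V$ and preserve this 1-form, so $F$ is equivariant for an affine action. The formula for $g$ follows from $\extd b=-X_bF$.

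Conversely, choose a star product on $M$ \cite{Fed} and lift it to $\tilde M$. Let $\Omega^1$ consist of the elements of $C^\infty(\tilde M)[[\lambda]]\tens V$ which are equivariant for the linear part of the action, with $A$ multiplying the first factor on either side. Define
\[\extd a=\lambda^{-1}\sum[F^\mu,a]\tens e_\mu.\]
This is a derivation, and it lands in $\Omega^1$ because translations of $F$ drop out of the commutator. Modulo $\lambda$ it is $-X_aF$, as required. \endproof

\begin{corollary} Let $(M,\pi)$ be symplectic, and consider first order quantizations.

(1) If $n=2$ then every positive definite metric is carried with $m=1$.

(2) If $M$ is closed with finite fundamental group and some metric is carried with $m=1$, then $M=S^2$.

(3) For $m$ large enough, every metric is carried.
\end{corollary}
\proof (1) In two dimensions the form on $TM$ which corresponds to $g$ under $\pi$ is conformal to the metric. By uniformization we identify $\tilde M$ conformally with the unit sphere, a paraboloid of revolution or a sheet of a hyperboloid in $\R^3$. The deck transformations are isometries of the constant curvature metric, and so act affinely. The second fundamental form lies in the given conformal class. Hence there is a unique $\nu$ as required, and it is equivariant by uniqueness.

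(2) The second fundamental form of the closed hypersurface $\tilde M$ is nondegenerate, so its Gauss map is a covering of $S^n$. The only symplectic sphere is $S^2$, and it has no proper orientable quotient.

(3) Embed $M$ in some $\R^l$, and let $F$ consist of the coordinates and their pairwise products. The first and second partial derivatives of $F$ are everywhere linearly independent, so we can solve the linear equations for $\nu$. \endproof

\subsection{Compact quantum groups}

Theorem~\ref{main} concerns points where $\pi\ne0$, but the zeros of $\pi$ are constrained as well. Let $K$ be a compact connected simple Lie group with maximal torus $T$. Its standard Poisson--Lie structure, which underlies the $q$-deformation, vanishes at the identity $o$ and is invariant under conjugation by $T$. The linearized bracket makes $T^*_oK$ into the Iwasawa Lie algebra \cite{LW}. Its complexification is $\mathfrak h\ltimes(\mathfrak n_+\oplus\mathfrak n_-)$, where $\mathfrak n_+$ and $\mathfrak n_-$ commute. They have root vectors $u_\alpha$ and $v_\alpha$ for $\alpha>0$, of $T$-weights $\alpha$ and $-\alpha$, and $\mathfrak h$ acts on both with weight $\alpha$.

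In type $A$ the standard bicovariant calculi have one extra dimension \cite{Wor,Jur}. For the other types there is no substitute which carries a metric, even if we give up all translation covariance.

\begin{proposition} Suppose that a first order quantization of $K$ with $m=1$ carries a metric, and that $E$, $\extd$ and the bracket are equivariant under conjugation by $T$. Then $K$ has type $A$.
\end{proposition}
\proof Since $\pi(o)=0$, the operators $\{a,\ \}$ give an action of $T_o^*K$ on the fibre $E_o$. Let $j:T_o^*K\to E_o$ be the inclusion. By (\ref{cocycle}) and (E),
\[ j[u,v]=u\,j(v)-v\,j(u),\qquad g(u,v)=\nu(u\,j(v)).\]
The torus acts trivially on the real line $E_o/T_o^*K$. So $\nu$ is $T$-invariant and, after complexifying, the weight spaces of $E_o$ of nonzero weight are the lines through $j(u_\alpha)$ and $j(v_\alpha)$. By nondegeneracy, $\nu(v_\alpha j(u_\alpha))\ne0$.

Half the difference of the actions of $\mathfrak h\subset T_o^*K\tens\mathbb{C}$ and of the Lie algebra of $T$ is another action $\ell$ of $\mathfrak h$. It preserves $T$-weights, commutes with each $u_\alpha$, and obeys $[\ell_h,v_\alpha]=\alpha(h)v_\alpha$. Let $s_\alpha\in\mathfrak h^*$ be the $\ell$-weight of $j(u_\alpha)$.

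Suppose that $\alpha,\beta$ and $\gamma=\alpha+\beta$ are positive roots. As $j[u_\alpha,u_\beta]\ne0$, we have $s_\gamma\in\{s_\alpha,s_\beta\}$. As $[v_\alpha,v_\beta]j(u_\gamma)\ne0$, we have $s_\gamma+\alpha=s_\beta$ or $s_\gamma+\beta=s_\alpha$. Together these say that
\begin{equation}\label{arrows} s_\gamma=s_\alpha=s_\beta-\alpha\qquad{\rm or}\qquad s_\gamma=s_\beta=s_\alpha-\beta.\end{equation}

If $K$ is not simply laced, choose $\alpha,\beta$ such that $\alpha+2\beta$ is also a root. Then (\ref{arrows}) for the pair $\alpha,\beta$ gives $s_\beta-s_\gamma\in\{\alpha,0\}$, while for the pair $\gamma,\beta$ it gives $s_\beta-s_\gamma\in\{\gamma,-\beta\}$. This is a contradiction.

If the Dynkin diagram branches at $\beta$, then two of its neighbours $\alpha,\alpha'$ obey the same alternative in (\ref{arrows}). So $s_{\alpha'}-s_\gamma$ is $\beta$ or $\alpha-\alpha'$. But (\ref{arrows}) for the pair $\gamma,\alpha'$ says that it is $\gamma$ or $-\alpha'$. Only type $A$ remains. \endproof

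\begin{thebibliography}{99}
\bibitem{AA} S. Amari and J. Armstrong, Curvature of Hessian manifolds, Diff. Geom. Appl. 33 (2014).
\bibitem{BaM} E. Batista and S. Majid, Noncommutative geometry of angular momentum space $U(su(2))$, J. Math. Phys. 44 (2003).
\bibitem{BM1} E.J. Beggs and S. Majid, Semiclassical differential structures, Pacific J. Math. 224 (2006).
\bibitem{BM2} E.J. Beggs and S. Majid, Quantization by cochain twists and nonassociative differentials, J. Math. Phys. 51 (2010).
\bibitem{BM3} E.J. Beggs and S. Majid, Gravity induced from quantum spacetime, Class. Quantum Grav. 31 (2014).
\bibitem{CF} A.S. Cattaneo and G. Felder, Relative formality theorem and quantisation of coisotropic submanifolds, Adv. Math. 208 (2007).
\bibitem{CH} C.-S. Chu and P.-M. Ho, Poisson algebra of differential forms, Int. J. Mod. Phys. A 12 (1997).
\bibitem{Fed} B.V. Fedosov, A simple geometrical construction of deformation quantization, J. Diff. Geom. 40 (1994).
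\bibitem{Gas} J. Gasqui, Sur la r\'esolubilit\'e locale des \'equations d'Einstein, Compositio Math. 47 (1982).
\bibitem{Haw1} E. Hawkins, Noncommutative rigidity, Commun. Math. Phys. 246 (2004).
\bibitem{Haw2} E. Hawkins, The structure of noncommutative deformations, J. Diff. Geom. 77 (2007).
\bibitem{Jur} B. Jur\v{c}o, Differential calculus on quantized simple Lie groups, Lett. Math. Phys. 22 (1991).
\bibitem{Kon} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003).
\bibitem{LW} J.-H. Lu and A. Weinstein, Poisson Lie groups, dressing transformations, and Bruhat decompositions, J. Diff. Geom. 31 (1990).
\bibitem{MM} J. Madore and J. Mourad, Quantum space-time and classical gravity, J. Math. Phys. 39 (1998).
\bibitem{Ma} S. Majid, Reconstruction and quantization of Riemannian structures, arXiv:1307.2778.
\bibitem{Ma:bh} S. Majid, Almost commutative Riemannian geometry: wave operators, Commun. Math. Phys. 310 (2012).
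\bibitem{MT} S. Majid and W.-Q. Tao, Noncommutative differentials on Poisson-Lie groups and pre-Lie algebras, arXiv:1412.2284.
\bibitem{Sit} A. Sitarz, Noncommutative differential calculus on the $\kappa$-Minkowski space, Phys. Lett. B 349 (1995).
\bibitem{Ste} H. Steinacker, Emergent geometry and gravity from matrix models: an introduction, Class. Quantum Grav. 27 (2010).
\bibitem{Wei} A. Weinstein, The local structure of Poisson manifolds, J. Diff. Geom. 18 (1983).
\bibitem{Wor} S.L. Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Commun. Math. Phys. 122 (1989).
\end{thebibliography}
\end{document}
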